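\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\newtheorem{THM}{Theorem}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SG}{SG}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\numberwithin{equation}{section}

\title[Big normalized tangent bundles]{Fano manifolds of Picard number one with big normalized tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
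Contrary to a conjecture of Fu and Liu, the normalized tangent bundle of a Fano manifold of Picard number one can be big. The examples are horospherical, and the proof uses the Legendre transform to detect twisted symmetric vector fields on the total space of a vector bundle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $X$ be a complex projective manifold of dimension $n$. Let $\pi:\PP(T_X)\to X$ be the bundle of rank one quotients of $T_X$, and let $\Lambda$ be its tautological class. One says that the \emph{normalized tangent bundle} of $X$ is pseudoeffective, or big, when the class $\Lambda-\frac1n\pi^*c_1(X)$ is. Fu and Liu proposed the following classification in \cite[Conjecture 1.2]{FL}.

\begin{conjecture}\label{Conj:list}
A Fano manifold of Picard number one and dimension at least three has pseudoeffective normalized tangent bundle if and only if it is a quadric, a Grassmannian $\mathrm{Gr}(k,2k)$, a spinor variety $\mathbb S_{2k}$, a Lagrangian Grassmannian $\mathrm{LG}(k,2k)$, or $E_7/P_7$.
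\end{conjecture}

These are the compact Hermitian symmetric spaces of tube type. For an ample line bundle $A$, the \emph{pseudoeffective threshold} of \cite{Shao} is
\[
\alpha(X,A)=\sup\Big\{\frac dr \ :\ r\ge1,\ d\in\mathbb Z,\ H^0(X,\Sym^rT_X\otimes A^{-d})\neq0\Big\}.
\]
In terms of it the prediction takes a numerical form, \cite[Conjecture 1.3]{FL}.

\begin{conjecture}\label{Conj:bound}
Every Fano manifold of Picard number one and dimension $n\ge3$ satisfies $\alpha(X,-K_X)\le 1/n$, and equality holds only for the manifolds listed above.
\end{conjecture}

In particular, the normalized tangent bundle should never be big. Fu and Liu prove both conjectures for rational homogeneous spaces. They also prove them under various hypotheses on the variety of minimal rational tangents, by relating them to a conjecture of Russo and Zak on dual varieties; see \cite[Theorems 1.9 and 1.14]{FL}.

\subsection{A series of counterexamples}
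Fix $m\ge3$ and a nondegenerate quadratic form on $V=\CC^{2m+1}$, and let $S$ be the spin representation. Define
\[
X_m\subset \PP\big(\textstyle\bigwedge^{m-1}V\oplus S\big)
\]
as the union of the lines joining the Pl\"ucker point of $W$ to the pure spinor of $U$, where $W\subset U$ runs over the flags of isotropic subspaces of dimensions $m-1$ and $m$. This is one of the horospherical varieties of Pasquier \cite{Pas}. It is a Fano manifold of dimension $n=m(m+3)/2$. Its Picard group is generated by the hyperplane bundle $L$, and $-K_{X_m}=(m+2)L$.

\begin{THM}\label{THM:Counter}
Let $m\ge3$ and $r,d\ge0$. Then
\[
H^0(X_m,\Sym^rT_{X_m}\otimes L^{-d})\neq0\quad\Longleftrightarrow\quad r\ge3d .
\]
Consequently
\[
n\cdot\alpha(X_m,-K_{X_m})=\frac{m(m+3)}{6(m+2)},
\]
and the normalized tangent bundle of $X_m$ is big for every $m\ge6$.
\end{THM}

Both conjectures are therefore false, the first counterexample in the series having dimension $27$. Since the right-hand side above is unbounded, Conjecture \ref{Conj:bound} cannot be repaired by replacing $1/n$ with $C/n$ for a constant $C$.

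\subsection{Horospherical varieties of Picard number one}
The method applies to all of Pasquier's varieties, and shows that there are no other counterexamples among them.

\begin{THM}\label{THM:Horo}
Let $X$ be a smooth projective horospherical variety of Picard number one and dimension at least three. The normalized tangent bundle of $X$ is pseudoeffective if and only if $X$ appears in Conjecture \ref{Conj:list} or $X\simeq X_m$ for some $m\ge6$.
\end{THM}

Along the way we find the exact threshold for four of the five non-homogeneous families. For the odd symplectic Grassmannians we only give an upper bound. The horospherical $G_2$-variety had already been studied in \cite{FL}.

\subsection{Symmetric tensors on vector bundles}
Outside a subset of codimension at least two, each of Pasquier's varieties is the total space $\Tot(N)$ of a vector bundle. Theorems \ref{THM:Counter} and \ref{THM:Horo} come from the following criterion, which involves no group action. We omit pull-backs of line bundles from the notation.

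\begin{THM}\label{THM:Legendre}
Let $Y$ be a projective manifold, $A$ a line bundle on $Y$, and $N$ a vector bundle of rank at least two on $Y$. Suppose that the tautological bundle $\xi$ of $\PP(N)$ is the pull-back of a very ample line bundle under a smooth surjective morphism $\PP(N)\to B$, with $B$ a projective manifold. Then, for every $r\ge0$, the following are equivalent:
\begin{enumerate}
\item $H^0\big(\Tot(N),\Sym^rT_{\Tot(N)}\otimes A\big)\neq0$;
\item $H^0\big(\PP(N),\Sym^jT_{\PP(N)/B}\otimes\xi^{\,r-j}\otimes A\big)\neq0$ for some $j\ge0$.
\end{enumerate}
\end{THM}

The thresholds of homogeneous spaces are obtained in \cite{FL} from Springer maps and stratified Mukai flops. Here we use instead the classical isomorphism between the cotangent bundles of $\Tot(N)$ and $\Tot(N^*)$. It converts fiberwise linear functions into vertical vector fields, and so lets us exploit a fibration of $\Tot(N^*)$ which is not visible on $\Tot(N)$.

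\subsection{Structure of the paper}
Section \ref{S:background} collects what we need about thresholds, homogeneous bundles and Pasquier's varieties. Theorem \ref{THM:Legendre} is proved in Section \ref{S:Legendre}. Section \ref{S:proofs} contains the proofs of Theorems \ref{THM:Counter} and \ref{THM:Horo}, followed by some comments on the examples. All varieties, morphisms and sections are algebraic over $\CC$.

\section{Thresholds and horospherical varieties}\label{S:background}

\subsection{Pseudoeffective thresholds}
We start with two standard facts.

\begin{lemma}\label{L:threshold}
Let $X$ be a projective manifold and $A$ an ample line bundle. The class $\Lambda-t\pi^*A$ is big if and only if $t<\alpha(X,A)$, and pseudoeffective if and only if $t\le\alpha(X,A)$.
\end{lemma}

\begin{proof}
Sections of $\Sym^rT_X\otimes A^{-d}$ are sections of $r\Lambda-d\pi^*A$, and $\Lambda-t\pi^*A$ is ample for $t\ll0$. If $t<\alpha(X,A)$, then $\Lambda-t\pi^*A$ is a positive combination of an ample class and an effective class, so it is big. If $\Lambda-t\pi^*A$ is pseudoeffective, then for every rational $t'<t$ the class $\Lambda-t'\pi^*A$ is big, hence $t'\le\alpha(X,A)$. The statement follows because the big cone is open and the pseudoeffective cone is its closure.
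\end{proof}

Suppose now that $X$ is Fano with $\Pic(X)=\mathbb Z L$, $L$ ample, and $-K_X=\iota L$. By Lemma \ref{L:threshold}, the normalized tangent bundle is big when $\alpha(X,L)>\iota/n$, and is not pseudoeffective when $\alpha(X,L)<\iota/n$.

\begin{lemma}\label{L:semistable}
If moreover $T_X$ is semistable, then $\alpha(X,L)\le\iota/n$. This applies to every rational homogeneous space of Picard number one.
\end{lemma}

\begin{proof}
The bundle $\Sym^rT_X$ is semistable, so a nonzero map $L^d\to\Sym^rT_X$ forces $d\le r\iota/n$. Rational homogeneous spaces are K\"ahler--Einstein, and thus have semistable tangent bundle; see \cite[Chapter V]{Kob}.
\end{proof}

\subsection{Shao and Fu--Liu}
The thresholds of the irreducible compact Hermitian symmetric spaces were computed by Shao \cite{Shao}, and those of all rational homogeneous spaces of Picard number one by Fu and Liu. We use the following part of \cite[Theorem 1.14]{FL}, together with the values for contact manifolds recorded after that theorem.

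\begin{thm}\label{T:FL}
Conjecture \ref{Conj:list} holds for rational homogeneous spaces of Picard number one. If such a space $F$ is a contact manifold other than a projective space, and $L$ is the ample generator of $\Pic(F)$, then $\alpha(F,L)=1/2$.
\end{thm}

The second assertion will be needed only for $F=\OG(2,7)$. Neither assertion enters the proof of Theorem \ref{THM:Counter}.

\subsection{Borel--Weil}
Let $G$ be a simply connected simple group. Its simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki. For a set $I$ of indices, $P_I$ is the parabolic subgroup which contains the \emph{negative} Borel subgroup and whose Levi factor has simple roots $\alpha_i$, $i\notin I$. The weights of the tangent space of $G/P_I$ at the base point are then positive roots.

If $\mu$ is dominant for the Levi factor, $\cE(\mu)$ denotes the homogeneous bundle on $G/P_I$ associated with the irreducible Levi module of highest weight $\mu$. We write $L_i$ for the line bundle $\cE(\omega_i)$ on $G/P_i$ and for its pull-backs. The Borel--Weil theorem \cite{Bott} says that $H^0(G/P_I,\cE(\mu))$ is the irreducible $G$-module of highest weight $\mu$ if $\mu$ is dominant, and is zero otherwise. For reducible bundles we have the following substitute.

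\begin{lemma}\label{L:weight}
If a homogeneous vector bundle on $G/P_I$ has a nonzero section, then one of the weights of its fiber at the base point is dominant.
\end{lemma}

\begin{proof}
Take a highest weight vector in the space of sections. It is invariant under the positive maximal unipotent subgroup, and the orbit of the base point under this subgroup is dense. So it does not vanish at the base point, and its weight occurs in the fiber.
\end{proof}

\subsection{Pasquier's varieties}\label{S:Pasquier}
Consider the data $(G,y,z)$ in the table below, where $m\ge3$ in the first row and $2\le k\le m$ in the third. The last three columns are explained in Lemma \ref{L:chart}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|ccc}
 & G & y & z & \nu & n & \iota\\ \hline
\mathrm{I} & B_m & m-1 & m & m & m(m+3)/2 & m+2\\
\mathrm{II} & B_3 & 1 & 3 & 3 & 9 & 7\\
\mathrm{III} & C_m & k & k-1 & 1 & k(4m-3k+3)/2 & 2m-k+2\\
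\mathrm{IV} & F_4 & 2 & 3 & 4 & 23 & 6\\
\mathrm{V} & G_2 & 2 & 1 & 1 & 7 & 4
\end{array}
\]
Put $Y=G/P_y$ and $Z=G/P_z$. They are embedded in the spaces of lines of $V_y=H^0(Y,L_y)^*$ and $V_z=H^0(Z,L_z)^*$. A point of $G/P_{y,z}$ determines a point of $Y$ and a point of $Z$, hence a line joining them in the projective space of $V_y\oplus V_z$. Let $X$ be the union of these lines, and let $L$ be its hyperplane bundle. Type I gives the variety $X_m$ of the Introduction, and type III gives the odd symplectic Grassmannians. The next statement is \cite[Theorem 0.1]{Pas}.

\begin{thm}\label{T:Pasquier}
A smooth projective horospherical variety of Picard number one is either rational homogeneous or one of the varieties of types {\rm I--V}.
\end{thm}

The following description is well known, see \cite{Pas,Kan}. We include the proof because the identification of $N$ is essential for us.

\begin{lemma}\label{L:chart}
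The variety $X$ is a Fano manifold of dimension $n$, with $\Pic(X)=\mathbb ZL$ and $-K_X=\iota L$. The subvariety $Z$ has codimension at least two, and $X\setminus Z\simeq\Tot(N)$ with $N=\cE(\omega_\nu)$ on $Y$. Under this isomorphism $L$ is the pull-back of $L_y$. Finally $\PP(N)=G/P_{y,\nu}$, with tautological bundle $L_\nu$.
\end{lemma}

\begin{proof}
In each case the fibers of $G/P_{y,z}\to Y$ are projective spaces of positive dimension on which $L_z$ is the hyperplane bundle. Hence they map onto linear subspaces of the projective space of $V_z$, and the cones over these subspaces are the fibers of the subbundle $\cE(\omega_z)^*\subset V_z\otimes\cO_Y$. Projection from $V_z$ therefore identifies $X\setminus Z$ with the total space of
\[
N=\Hom\big(L_y^{-1},\cE(\omega_z)^*\big)=L_y\otimes\cE(\omega_z)^*,
\]
and identifies $L$ with the pull-back of $L_y$. The same argument, with $y$ and $z$ exchanged, shows that $X\setminus Y$ is a vector bundle of rank at least two over $Z$. Thus $X$ is smooth, $Z$ has codimension at least two, and $\Pic(X)=\Pic(Y)=\mathbb ZL$.

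The highest weight of $N$ is $\omega_y-w\omega_z$, where $w$ is the longest element in the Weyl group of the Levi factor of $P_y$. In the five cases $w\omega_z$ equals
\[
\omega_m-\alpha_m,\qquad \omega_1-\omega_3,\qquad \omega_k-\omega_1,\qquad \omega_3-\alpha_3-\alpha_4,\qquad\omega_1-\alpha_1 .
\]
We have $\alpha_m=2\omega_m-\omega_{m-1}$ in $B_m$, $\alpha_3+\alpha_4=-\omega_2+\omega_3+\omega_4$ in $F_4$, and $\alpha_1=2\omega_1-\omega_2$ in $G_2$. This gives $N=\cE(\omega_\nu)$ in every case. The fibers of $G/P_{y,\nu}\to Y$ are again projective spaces with hyperplane bundle $L_\nu$, so $G/P_{y,\nu}=\PP(N)$.

The ranks of $N$ are $2,4,k,3,2$. Summing its weights, we find $\det N=L_y^2$ in type II and $\det N=L_y$ in the other types. The dimensions of $Y$ are
\[
\tfrac12(m-1)(m+4),\qquad5,\qquad\tfrac12k(4m-3k+1),\qquad20,\qquad5,
\]
and its indices are $m+1$, $5$, $2m-k+1$, $5$, $3$. Since $-K_{\Tot(N)}=-K_Y+\det N$, we obtain the values of $n$ and $\iota$ in the table.
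\end{proof}

\subsection{Kanemitsu and Liu}
By Lemma \ref{L:semistable}, a Fano manifold of Picard number one with big normalized tangent bundle has unstable tangent bundle. The first such unstable tangent bundles were found by Kanemitsu \cite{Kan}: they are those of type I with $m\ge4$ and of type IV. On the other hand, Liu \cite{Liu} proved that smooth projective horospherical varieties have big tangent bundle. These results make types I and IV natural test cases, although we will not use them. Instability alone is not enough, since Theorem \ref{THM:Horo} excludes $X_4$, $X_5$ and type IV.

\section{Symmetric tensors on vector bundles}\label{S:Legendre}

\subsection{The Legendre transform}
Let $N$ be a vector bundle on a manifold $Y$. Write $\mathbf N=\Tot(N)$ and $\mathbf N^*=\Tot(N^*)$. Local coordinates $x$ on $Y$ and a local frame of $N$ give coordinates $(x,v)$ on $\mathbf N$ and $(x,\eta)$ on $\mathbf N^*$. They also give coordinates $(x,v,p,\eta)$ on $T^*\mathbf N$, in which the Liouville form is $p\,dx+\eta\,dv$. The isomorphism in the next lemma is classical; see \cite[\S5]{MX}.

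\begin{lemma}\label{L:Legendre}
There is an isomorphism $T^*\mathbf N\simeq T^*\mathbf N^*$ over $Y$ which sends the point $(x,v,p,\eta)$ to the covector $p\,dx-v\,d\eta$ at $(x,\eta)$.
\end{lemma}

\begin{proof}
Restricting covectors to the fibers of $\mathbf N\to Y$ defines a morphism $T^*\mathbf N\to\mathbf N^*$, given locally by $(x,\eta)$. In particular $\langle\eta,v\rangle$ is a globally defined function on $T^*\mathbf N$. Subtracting its differential from the Liouville form, we get a global $1$-form with local expression $p\,dx-v\,d\eta$. This form vanishes on the fibers of $T^*\mathbf N\to\mathbf N^*$, so it defines a morphism $T^*\mathbf N\to T^*\mathbf N^*$. The local expression shows that it is an isomorphism.
\end{proof}

The homotheties of $\mathbf N^*$ act on tensors. We use a subscript $k$ for the tensors of weight $k$, normalized so that the coordinates $\eta$ have weight one.

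\begin{prop}\label{P:regrade}
For every line bundle $A$ on $Y$ and every $r\ge0$,
\[
H^0(\mathbf N,\Sym^rT_{\mathbf N}\otimes A)\simeq\bigoplus_{s\ge0}H^0(\mathbf N^*,\Sym^sT_{\mathbf N^*}\otimes A)_{r-s}.
\]
\end{prop}

\begin{proof}
Symmetric tensors are functions on the cotangent bundle. By Lemma \ref{L:Legendre}, the space $H^0(T^*\mathbf N,A)=H^0(T^*\mathbf N^*,A)$ carries two gradings. The first is the degree $r$ along the fibers of $T^*\mathbf N$, and the second is the degree $s$ along the fibers of $T^*\mathbf N^*$. They come from two commuting actions of $\CC^*$, which rescale $(p,\eta)$ and $(p,v)$ respectively. An element of bidegree $(r,s)$ is locally a sum of monomials
\[
f(x)\,p^a\eta^bv^c,\qquad |a|+|b|=r,\quad |a|+|c|=s .
\]
As a tensor on $\mathbf N^*$, such a monomial is $\pm f(x)\,\eta^b\,\partial_x^a\partial_\eta^c$. It has order $s$ and weight $|b|-|c|=r-s$. Conversely, a tensor on $\mathbf N^*$ of order $s$ and weight $r-s$ is locally a sum of such monomials.
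\end{proof}

\subsection{Reduction to vertical tensors (Proof of Theorem \ref{THM:Legendre})}
Let $P=\PP(N)$, let $q:P\to B$ be the given morphism, and write $\xi=q^*\cO_B(1)$. Let $P^\circ$ be the complement of the zero section in $\mathbf N^*$. It is the principal $\CC^*$-bundle over $P$ associated with $\xi^{-1}$, and functions of weight $k$ on it are sections of $\xi^k$. Let $\At_P=T_{P^\circ}/\CC^*$ be its Atiyah bundle.

Since $N$ has rank at least two, every tensor on $P^\circ$ extends to $\mathbf N^*$. Proposition \ref{P:regrade} thus gives
\begin{equation}\label{E:Atiyah}
H^0(\mathbf N,\Sym^rT_{\mathbf N}\otimes A)\simeq\bigoplus_{s\ge0}H^0(P,\Sym^s\At_P\otimes\,\xi^{\,r-s}\otimes A).
\end{equation}

Let $B^\circ\subset\CC^h$ be the punctured affine cone over $B$ in the embedding given by $\cO_B(1)$, and put $\At_B=T_{B^\circ}/\CC^*$. We have $P^\circ=P\times_BB^\circ$, and $q$ is smooth. Hence there is an exact sequence of vector bundles
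\begin{equation}\label{E:sequence}
0\longrightarrow T_{P/B}\longrightarrow\At_P\longrightarrow q^*\At_B\longrightarrow0 .
\end{equation}
The coordinates of a $\CC^*$-invariant vector field on an open subcone of $B^\circ$ are functions of weight one. Therefore $\At_B$ is a subbundle of $\cO_B(1)^{\oplus h}$, and $q^*\At_B$ is a subbundle of $\xi^{\oplus h}$.

Assume (2). The inclusion $\Sym^jT_{P/B}\subset\Sym^j\At_P$ shows that the summand with $s=j$ in (\ref{E:Atiyah}) is nonzero, which gives (1).

Assume (1), and choose $s$ such that the corresponding summand in (\ref{E:Atiyah}) is nonzero. By (\ref{E:sequence}), the bundle $\Sym^s\At_P$ has a filtration with graded pieces
\[
\Sym^jT_{P/B}\otimes q^*\Sym^{s-j}\At_B,\qquad0\le j\le s.
\]
One of these pieces has a nonzero section after tensoring with $\xi^{\,r-s}\otimes A$. That piece embeds in a direct sum of copies of $\Sym^jT_{P/B}\otimes\xi^{\,s-j}$. Some component of the section is then a nonzero section of $\Sym^jT_{P/B}\otimes\xi^{\,r-j}\otimes A$, which gives (2). \qed

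\section{Thresholds of horospherical varieties}\label{S:proofs}

Let $X$ be of one of the types I--V, and put $P=G/P_{y,\nu}$ and $B=G/P_\nu$. By Lemma \ref{L:chart}, sections of vector bundles on $X$ are the same as sections on $X\setminus Z=\Tot(N)$. The same lemma shows that $P\to B$ satisfies the hypothesis of Theorem \ref{THM:Legendre}. We conclude that $\Sym^rT_X\otimes L^{-d}$ has a nonzero section if and only if
\begin{equation}\label{E:criterion}
H^0\big(P,\Sym^jT_{P/B}\otimes L_y^{-d}\otimes L_\nu^{\,r-j}\big)\neq0\quad\text{for some }j\ge0 .
\end{equation}

\subsection{The counterexamples (Proof of Theorem \ref{THM:Counter})}\label{S:typeI}
In type I we have $y=m-1$ and $\nu=m$. In the usual coordinates for $B_m$,
\[
\omega_i=e_1+\dots+e_i\quad(i<m),\qquad\omega_m=\tfrac12(e_1+\dots+e_m).
\]
The fibers of $P\to B$ are projective spaces of dimension $m-1$, and the weights of $T_{P/B}$ are the roots $e_i-e_m$ with $1\le i\le m-1$. They form the standard representation of the factor $\mathrm{SL}_{m-1}$ of the Levi subgroup, and the unipotent radical acts trivially. All symmetric powers of this representation are irreducible. Hence $\Sym^jT_{P/B}=\cE(j\theta)$, where
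\[
\theta=e_1-e_m=\omega_1+\omega_{m-1}-2\omega_m .
\]
The bundle in (\ref{E:criterion}) is therefore $\cE(\mu)$ with
\[
\mu=j\,\omega_1+(j-d)\,\omega_{m-1}+(r-3j)\,\omega_m .
\]
As $m\ge3$, the three fundamental weights in this formula are distinct. By the Borel--Weil theorem, $\cE(\mu)$ has a nonzero section exactly when $d\le j\le r/3$. For $d\ge0$, such an integer $j$ exists if and only if $r\ge3d$. This proves the first assertion.

It follows that $\alpha(X_m,L)=1/3$, and so $\alpha(X_m,-K_{X_m})=1/(3(m+2))$. Multiplying by $n=m(m+3)/2$ gives the formula in the statement. By Lemma \ref{L:threshold}, the normalized tangent bundle is big when $m(m+3)>6(m+2)$, which holds for all $m\ge6$. \qed

\subsection{The remaining families (Proof of Theorem \ref{THM:Horo})}
By Theorems \ref{T:FL} and \ref{T:Pasquier}, only the types I--V have to be considered. For $X_3$, $X_4$ and $X_5$, the ratio $\iota/n$ equals $5/9$, $3/7$ and $7/20$. All three exceed $1/3$, so these varieties do not have pseudoeffective normalized tangent bundle. In view of Theorem \ref{THM:Counter}, it remains to show that $\alpha(X,L)<\iota/n$ in types II--V. In the upper bounds below we may assume $d>0$.

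\medskip
\noindent\emph{Type II.} The fibers of $P\to B$ are planes. As in \S\ref{S:typeI}, we have $\Sym^jT_{P/B}=\cE(j\theta)$, now with $\theta=e_1-e_3=\omega_1+\omega_2-2\omega_3$. The bundle in (\ref{E:criterion}) has highest weight
\[
(j-d)\,\omega_1+j\,\omega_2+(r-3j)\,\omega_3 .
\]
Thus $\alpha(X,L)=1/3<7/9$.

\medskip
\noindent\emph{Type V.} The fibers of $P\to B$ are lines, and $T_{P/B}$ is the line bundle of weight $\alpha_2=2\omega_2-3\omega_1$. The line bundle in (\ref{E:criterion}) has weight
\[
(r-4j)\,\omega_1+(2j-d)\,\omega_2 .
\]
It is dominant when $d/2\le j\le r/4$. Thus $\alpha(X,L)=1/2<4/7$.

\medskip
\noindent\emph{Type III.} The fibers of $P\to B=\PP^{2m-1}$ are symplectic Grassmannians $F=\SG(k-1,2m-2)$, and $L_k$ restricts to the ample generator of $\Pic(F)$. The index of $F$ is $2m-k$, and its dimension is
\[
\tfrac12(k-1)(4m-3k)=n-2m .
\]
Suppose that the group in (\ref{E:criterion}) is nonzero. Restricting a section to a general fiber and applying Lemma \ref{L:semistable}, we get
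\[
j\ge\frac{n-2m}{2m-k}\,d .
\]
By Lemma \ref{L:weight}, there is a sum $\lambda$ of $j$ weights of $T_{P/B}$ such that
\[
\lambda-d(e_1+\dots+e_k)+(r-j)e_1
\]
is dominant. The weights of $T_{P/B}$ involve only $e_2,\dots,e_m$. So the first coordinate of this dominant weight is $r-j-d$, and it must be nonnegative. Together, the two inequalities give
\[
\alpha(X,L)\le\frac{2m-k}{n-k}.
\]
The right-hand side is smaller than $\iota/n=(2m-k+2)/n$ exactly when
\[
k(2m-k+2)<2n=k(4m-3k+3).
\]
This is the inequality $2k<2m+1$, which holds.

\medskip
\noindent\emph{Type IV.} The Levi factor of $P_4$ has type $B_3$, with simple roots
\[
\alpha_1=e_1-e_2,\qquad\alpha_2=e_2-e_3,\qquad\alpha_3=e_3 .
\]
The fibers of $P\to B$ are copies of $F=\OG(2,7)$, the homogeneous contact manifold of type $B_3$, and $L_2$ restricts to the ample generator of $\Pic(F)$.

Suppose that the group in (\ref{E:criterion}) is nonzero. Restriction to a general fiber and Theorem \ref{T:FL} give $j\ge2d$. By Lemma \ref{L:weight}, there is an element $\lambda=\lambda_1e_1+\lambda_2e_2+\lambda_3e_3$ of the root lattice of $B_3$ such that
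\[
\mu=\lambda-d\,\omega_2+(r-j)\,\omega_4
\]
is dominant. The restriction of $\mu$ to $B_3$ is $\lambda-d(e_1+e_2)$. Being dominant, it has nonnegative coordinates, so $\lambda_1+\lambda_2+\lambda_3\ge2d$. The sum $\lambda_1+\lambda_2+\lambda_3$ is the coefficient of $\alpha_3$ in $\lambda$. Moreover $\langle\alpha_3,\alpha_4^\vee\rangle=-1$, while $\alpha_1$ and $\alpha_2$ are orthogonal to $\alpha_4$. Hence
\[
0\le\langle\mu,\alpha_4^\vee\rangle=r-j-(\lambda_1+\lambda_2+\lambda_3)\le r-4d .
\]
Therefore $\alpha(X,L)\le1/4<6/23$, and the proof is complete. \qed

\medskip
The last bound is attained. The contact distribution in $T_{P/B}$ is associated with the module $\CC^2\otimes\CC^3$ of $\mathrm{SL}_2\times\mathrm{SO}_3$, on which the unipotent radical of $P_{2,4}$ acts trivially. The quartic $M\mapsto\det(MM^{t})$ on $2\times3$ matrices gives a line subbundle of $\Sym^4T_{P/B}$ of weight
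\[
2(e_1+e_2)=2\alpha_1+4\alpha_2+4\alpha_3=2\omega_2-4\omega_4 .
\]
So (\ref{E:criterion}) holds with $(r,d,j)=(8,2,4)$, and $\alpha(X,L)=1/4$ in type IV.

\subsection{Comments on the examples}
The case $j=d=1$, $r=3$ of \S\ref{S:typeI} gives a copy of the standard representation $V$ inside $H^0(X_m,\Sym^3T_{X_m}\otimes L^{-1})$. Along $Y=\OG(m-1,2m+1)$ these cubic tensors have a simple meaning. A covector of $X_m$ at $W\in Y$ is a pair $(p,\eta)$, with $p\in T_W^*Y$ and $\eta\in N_W^*$. If $\eta\neq0$, it is the pure spinor of a maximal isotropic subspace $U\supset W$. Restricting $p$ to $\Hom(W,U/W)\subset T_WY$ produces a vector of $W\subset V$, up to a twist. This vector is linear in $p$ and quadratic in $\eta$. The degree is three for every $m$, while $\iota/n$ tends to zero.

It is suggested in \cite[Remark 1.15]{FL} to approach Conjecture \ref{Conj:list} by showing that a pseudoeffective normalized tangent bundle forces $T_X$ to be nef. The varieties $X_m$ also rule this out. Indeed, the spinor variety $Z\subset X_m$ has index $2m$, so its normal bundle has determinant $L^{2-m}|_Z$. Thus $T_{X_m}$ is not nef.

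Taking products, one gets Fano manifolds with big normalized tangent bundle and any Picard number $\rho$. On $(X_m)^\rho$, the product of $\rho$ cubic tensors shows that the threshold of $L\boxtimes\dots\boxtimes L$ is at least $1/(3\rho)$. For $m\ge6$ this exceeds $\iota/(\rho n)$.

We do not know the least dimension of a counterexample to Conjecture \ref{Conj:list}, nor the correct order of magnitude of the threshold. For the varieties $X_m$, the product $\sqrt n\,\alpha(X_m,-K_{X_m})$ tends to $1/(3\sqrt2)$.

\begin{problem}
Is there a constant $C$ such that $\alpha(X,-K_X)\le C/\sqrt n$ for every Fano manifold $X$ of Picard number one and dimension $n$?
\end{problem}

\end{document}
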